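# A globally near-optimal matricial algorithm for multivariate ARMA approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem behind prediction error and maximum likelihood identification: approximating a multivariate spectral density, in relative entropy rate, by a rational one of prescribed order. We first derive a semidefinite relaxation of this nonconvex problem. We then turn its solution into a model of order $k$ whose error is at most $7(k+1)/(k+1-n)$ times the *global* minimum over all models of order $n\le k$. The factor is $7(n+1)$ at equal orders and less than $14$ at twice the order. It does not depend on the number of channels, the dynamic range, or the distance of poles and zeros from the unit circle. Finally, we apply the algorithm to *multivariate spectral estimation* and obtain finite-sample bounds for an estimate of prescribed order.

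## I. Introduction

Fitting a multivariate ARMA model by maximum likelihood or by the prediction error method amounts to minimizing a relative entropy rate over the spectra of a given order [2], [3]. This problem is not convex, and the usual algorithms stop at a stationary point with no indication of how far it is from the global minimum.

The THREE approach of Byrnes, Georgiou and Lindquist [4] restores convexity by fixing part of the dynamics beforehand, through a bank of filters and a prior spectrum. Ramponi, Ferrante and Pavon [1] gave a globally convergent algorithm for its multivariable Hellinger version. Later work treats the relative entropy rate [5], and lets the moving-average part vary by matching moments of cepstral type [6]. Global optimality in these papers refers to the auxiliary convex program. They do not compare the resulting model with the best ARMA model of its order.

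Other methods do not provide this comparison either. Stochastic balancing [7] has an error bound in terms of canonical correlations [8], but it can miss the optimum by an arbitrary factor (Remark 2.1). Reduced-order estimation has been described by coupled matrix equations [9] and by rank-constrained matrix inequalities [10]. These are attacked by local iterations or by the trace heuristic [11]. For the simpler, additive $H_2$ criterion there are computable lower bounds [12] and exact algebraic methods of exponential cost [13]. Finite-sample theory either returns a long impulse response, or needs quantitative controllability and observability to return a model of the right order [14], [15].

This paper addresses the original nonconvex problem. Given a rational spectrum $\Psi$, for instance a long autoregression fitted to data, we compute in polynomial time a spectrum $\hat\Phi$ of order at most $k$ such that, for every $n\le k$,

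$$
\mathbb D(\Psi\|\hat\Phi)\le 7\,\frac{k+1}{k+1-n}\,\inf_{\operatorname{order}\Phi\le n}\mathbb D(\Psi\|\Phi)+\varepsilon .
$$

Here $\mathbb D$ is twice the relative entropy rate and $\varepsilon$ is any prescribed tolerance. To our knowledge, no polynomial-time method was known to approximate this minimum within a factor independent of $\Psi$, even for scalar processes.

The obstacle is that the error covariances of reduced-order predictors obey a nonconvex Riccati inequality. We condition them on a *discounted* future, which makes the inequality linear. We then undo the discounting by means of a fictitious sensor, at a small cost per state. Several ingredients have precedents:

- Discounting is familiar from fading-memory filters [16].
- Lemma 5.1 is a state-space variant of the Adamjan–Arov–Krein theorem [17], [18].
- Rounding a trace relaxation by its eigenvalues is standard, see e.g. [19].
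- Lemma 5.2 combines the variational bound for hidden variables [20] with sensor design in the spirit of [21].

Sections II and III contain background material. The main contributions are in Sections IV–VII. In Section IV we derive the relaxation, and in Section V we construct a model from its solution. Section VI describes the algorithm and proves the global bound. Section VII applies it to spectral estimation.

## II. Spectrum approximation with an order constraint

Integrals are taken over the unit circle with normalized Lebesgue measure, and $^*$ denotes conjugate transposition. Let $\mathcal S$ be the set of bounded and coercive $m\times m$ spectral densities of real processes. Let $\mathcal S_n$ consist of its rational elements of McMillan degree at most $2n$, which we call spectra of *order* at most $n$. They are the coercive spectra of ARMA models with $n$ states. For $\Psi,\Phi\in\mathcal S$, set

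$$
\mathbb D(\Psi\|\Phi)=\int\big[\operatorname{tr}(\Phi^{-1}\Psi-I)-\log\det(\Phi^{-1}\Psi)\big]. \tag{1}
$$

We use the following standard facts [22]. The Szegő–Kolmogorov formula states that $\int\log\det\Phi=\log\det\Omega$, where $\Omega$ is the innovation covariance of $\Phi$. Every $\Phi\in\mathcal S_n$ has a stable Kalman predictor

$$
\xi_{t+1}=A_0\xi_t+B_0y_t,\qquad \hat y_t=C_0\xi_t \tag{2}
$$

of dimension at most $n$. Moreover, $\Phi=H^{-1}\Omega H^{-*}$ with $H(z)=I-C_0(zI-A_0)^{-1}B_0$.

Feed (2) with a process $y$ of spectrum $\Psi$, and let $\Sigma$ be the covariance of $y_t-\hat y_t$. Then

$$
\mathbb D(\Psi\|\Phi)=\operatorname{tr}(\Omega^{-1}\Sigma)-m+\log\det\Omega-\int\log\det\Psi\;\ge\;\log\det\Sigma-\int\log\det\Psi, \tag{3}
$$

with equality when $\Omega=\Sigma$. Thus minimizing (1) is the prediction error method with the determinant criterion. Given $\Psi$ of order $N\ge1$, our problem is to approach

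$$
d_n:=\inf_{\Phi\in\mathcal S_n}\mathbb D(\Psi\|\Phi). \tag{4}
$$

Since (1) is invariant under constant congruences, we may assume that $\Psi$ has innovation covariance $I$. Then $\int\log\det\Psi=0$. Let $y$ be the Gaussian process with spectrum $\Psi$, and take a minimal innovation realization

$$
x_{t+1}=Fx_t+Be_t,\qquad y_t=Cx_t+e_t. \tag{5}
$$

The matrix $A:=F-BC$ is stable, $x_{t+1}=Ax_t+By_t$, and $\Pi:=\mathbb E\,x_tx_t^*$ is positive definite.

**Remark 2.1.** Canonical correlations do not solve (4). Take two independent channels with shaping filters $1/(1-\frac12z^{-1})$ and $(1-pz^{-1})/(1-qz^{-1})$, where $p=1-h^2$ and $q=1-h$. Their canonical correlations are $1/2$ and $(p-q)/(1-pq)$, and the latter tends to $1$ as $h\to0$. Balanced truncation to order one therefore keeps the second channel and has error at least $\log(4/3)$. Keeping the first gives $d_1\le\log\big(1+(p-q)^2/(1-q^2)\big)\le h$.

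## III. Feasibility and the operator $\Lambda_Y$

For $N\times N$ matrices $Y,Q\ge0$, define

$$
\Lambda_Y(Q):=Q(I+YQ)^{-1}.
$$

For $Q>0$ this equals $(Q^{-1}+Y)^{-1}$. It is the covariance left after a Gaussian vector of covariance $Q$ is observed with precision $Y$.

**Lemma 3.1.** *The following facts hold.*

1. *For $s>0$,*
$$
\Lambda_Y(\Lambda_{Y'}(Q))=\Lambda_{Y+Y'}(Q),\quad \Lambda_Y(AQA^*)=A\Lambda_{A^*YA}(Q)A^*,\quad \Lambda_Y(sQ)=s\Lambda_{sY}(Q),
$$
*and $\det(I+Q(Y+Y'))=\det(I+QY)\det(I+\Lambda_Y(Q)Y')$.*
2. *$\Lambda_Y(Q)$ is decreasing in $Y$. In particular, $\Lambda_Y(Q)\le Q$.*
3. *$Q-Q'$ and $\Lambda_Y(Q)-\Lambda_Y(Q')$ have the same inertia. In particular, $\Lambda_Y$ preserves and reflects inequalities.*
4. *$\Lambda_Y$ maps the positive semidefinite cone bijectively onto $\{X\ge0:\ Y^{1/2}XY^{1/2}<I\}$. Its inverse is $X\mapsto X(I-YX)^{-1}$.*

*Proof.* Facts 1 and 2 are direct computations for $Q>0$, and they extend by continuity. For Fact 3, the symmetric matrix

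$$
\Lambda_{sY}(Q)-\Lambda_{sY}(Q')=(I+sQY)^{-1}(Q-Q')(I+sYQ')^{-1}
$$

is continuous and of constant rank for $s\in[0,1]$. Hence its inertia is constant. Fact 4 follows from

$$
Y^{1/2}\Lambda_Y(Q)Y^{1/2}=I-(I+Y^{1/2}QY^{1/2})^{-1} \tag{6}
$$

and substitution of the stated inverse. ∎

Suppose that $(x_t,\xi_t)$ is Gaussian and independent of $e_t$, with $\operatorname{Cov}(x_t\mid\xi_t)=Q$. By (5),

$$
\operatorname{Cov}(y_t\mid\xi_t)=I+CQC^*,\qquad \operatorname{Cov}(x_{t+1}\mid\xi_t,y_t)=R(Q):=A\Lambda_{C^*C}(Q)A^*. \tag{7}
$$

**Proposition 3.2.** *For every $\Phi\in\mathcal S_n$ there is $Q\ge0$ such that*

$$
R(Q)\le Q\le\Pi,\qquad \operatorname{rank}(\Pi-Q)\le n,\qquad \log\det(I+CQC^*)\le\mathbb D(\Psi\|\Phi). \tag{8}
$$

*Proof.* Feed the predictor (2) of $\Phi$ with $y$, and let $Q=\operatorname{Cov}(x_t\mid\xi_t)$. Then $\Pi-Q$ is the covariance of $\mathbb E[x_t\mid\xi_t]$, so it has rank at most $n$. Since $\xi_{t+1}$ is a function of $(\xi_t,y_t)$, stationarity and (7) give $Q\ge R(Q)$. Finally, $\Sigma\ge I+CQC^*$ in (3). ∎

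The case $n=0$ gives $R(\Pi)\le\Pi$.

## IV. A convex relaxation

Fix $\beta>0$, which will act as the price of one state, and put $\alpha=e^{-\beta}$. Let $Y\ge0$ be the discounted observability Gramian, defined by

$$
Y=\alpha\,(C^*C+A^*YA). \tag{9}
$$

Consider the convex cone

$$
\mathcal K:=\{X=X^*:\ X\ge\alpha AXA^*\}.
$$

Its elements are positive semidefinite. Put $X_0:=\Lambda_Y(\Pi)>0$. The next lemma shows that $\Lambda_Y$ linearizes the Riccati inequality up to the factor $\alpha$.

**Lemma 4.1.** *The following facts hold.*

1. *If $Q\ge R(Q)$, then $\Lambda_Y(Q)\in\mathcal K$.*
2. *If $\Lambda_Y(Q)\in\mathcal K$, then $Q\ge\alpha R(Q)$.*
3. *If $X\in\mathcal K$, then $\Lambda_Y(X)\in\mathcal K$.*
4. *$X_0-\alpha AX_0A^*\ge(1-\alpha)X_0/\varrho$, where $\varrho=\|\Psi\|_\infty\|\Psi^{-1}\|_\infty$ is the dynamic range.*

*Proof.* By Lemma 3.1 and (9),

$$
\Lambda_Y(R(Q))=A\Lambda_{Y/\alpha}(Q)A^*=\alpha A\Lambda_Y(Q/\alpha)A^*\ \ge\ \alpha A\Lambda_Y(Q)A^*, \tag{10}
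$$

$$
\Lambda_Y(\alpha R(Q))=\alpha A\Lambda_{C^*C+\alpha A^*YA}(Q)A^*\ \le\ \alpha A\Lambda_Y(Q)A^*.
$$

These give Facts 1 and 2. If $X\in\mathcal K$, then $\alpha A^*YA\le Y$ gives

$$
\Lambda_Y(X)\ge\Lambda_Y(\alpha AXA^*)=\alpha A\Lambda_{\alpha A^*YA}(X)A^*\ge\alpha A\Lambda_Y(X)A^*,
$$

which is Fact 3.

For Fact 4, let $\lambda$ be the largest eigenvalue of $\Pi Y$. Diagonalizing $\Pi^{-1}$ and $Y$ simultaneously gives $X_0\le\frac{\alpha+\lambda}{1+\lambda}\Lambda_Y(\Pi/\alpha)$. By (10) and $R(\Pi)\le\Pi$, we obtain $\alpha AX_0A^*\le\frac{\alpha+\lambda}{1+\lambda}X_0$.

It remains to see that $1+\lambda\le\varrho$. The whitening filter of $\Psi$, started from rest at time $0$, maps $(y_t)_{t\ge0}$ to $(e_t+CA^tx_0)_{t\ge0}$. The covariance operator of the latter sequence thus has norm at most $\varrho$. This norm is at least $1+\lambda$, because $Y\le\sum_tA^{*t}C^*CA^t$. ∎

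Our relaxation is the semidefinite program

$$
\text{minimize }\ J_\beta(X):=\alpha\operatorname{tr}(CXC^*)+\beta\operatorname{tr}(I-\Pi^{-1}X)\quad\text{s.t. }\ X\in\mathcal K,\ \ X\le X_0. \tag{11}
$$

Both terms are nonnegative on the feasible set, since $X_0\le\Pi$. Denote the minimum by $J_\beta^\circ$.

**Theorem 4.2.** *For all $\beta>0$ and $n\ge0$, we have $J_\beta^\circ\le n\beta+2d_n$.*

*Proof.* Take $\Phi\in\mathcal S_n$, put $d=\mathbb D(\Psi\|\Phi)$, and let $Q$ satisfy (8). By Lemmas 3.1 and 4.1, $X=\Lambda_Y(Q)$ is feasible and $\operatorname{rank}(X_0-X)\le n$.

Let $\mu_i$ be the eigenvalues of $CQC^*$. Since $Y\ge\alpha C^*C$,

$$
\alpha\operatorname{tr}(CXC^*)\le\sum_i\frac{\alpha\mu_i}{1+\alpha\mu_i}\le\sum_i\log(1+\mu_i)\le d.
$$

Since $\Pi^{-1}=X_0^{-1}-Y$,

$$
\operatorname{tr}(I-\Pi^{-1}X)=\operatorname{tr}(I-X_0^{-1}X)+\operatorname{tr}(YX)\le n+\operatorname{tr}(YX).
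$$

To bound the last term, use (9), Lemma 3.1 and $R(Q)\le Q$:

$$
\log\det(I+e^\beta QY)=\log\det(I+CQC^*)+\log\det(I+R(Q)Y)\le d+\log\det(I+QY).
$$

Let $\lambda_i$ be the eigenvalues of $QY$. Concavity of the logarithm gives

$$
\beta\operatorname{tr}(YX)=\sum_i\frac{\beta\lambda_i}{1+\lambda_i}\le\sum_i\log\frac{1+e^\beta\lambda_i}{1+\lambda_i}\le d.
$$

Hence $J_\beta(X)\le n\beta+2d$. Now take the infimum over $\Phi$. ∎

**Remark 4.3.** The number $\frac12(J_\beta^\circ-n\beta)$ is a computable lower bound on the global minimum (4). It can be used to assess a model found by any local method.

## V. From a feasible point to a model

### A. Reduction of the rank

**Lemma 5.1.** *Let $X_1\in\mathcal K$, and suppose that $X_0-X_1$ has at most $k$ positive eigenvalues. For every $\delta\in(0,1)$ one can construct $X_2\in\mathcal K$ with*

$$
0<X_2\le X_0,\qquad X_2\le X_1+\delta X_0,\qquad \operatorname{rank}(X_0-X_2)\le k.
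$$

*Proof.* Put $Z=\sqrt\alpha\,A^*$ and factor

$$
X_0-Z^*X_0Z=L_0^*L_0,\qquad X_1-Z^*X_1Z+\tfrac\delta2L_0^*L_0=L_1^*L_1,\qquad X_0-X_1=U^*U-V^*V,
$$

where $U$ has $k$ rows. By Lemma 4.1, $L_0^*L_0>0$. For $x\ne0$ we therefore have

$$
|UZx|^2+|Vx|^2+|L_0x|^2<|Ux|^2+|VZx|^2+|L_1x|^2.
$$

Hence there is a matrix $M$ with $\|M\|<1$ that maps $(Ux,VZx,L_1x)$ to $(UZx,Vx,L_0x)$ for all $x$. Consider the two-point system

$$
(p_{t+1},\,q_t,\,v_t)=M\,(p_t,\,q_{t+1},\,u_t),\qquad t\ge0. \tag{12}
$$

Given $p_0\in\mathbb R^k$ and $u\in\ell^2$, the contraction principle yields a unique solution in $\ell^2$. Write its output as $v=\mathcal Pp_0+\mathcal Gu$, with $\mathcal P$ and $\mathcal G$ linear. Summing squared norms in (12) with $p_0=0$ gives $\|\mathcal Gu\|\le\|u\|$.

The range $\mathcal M$ of $\mathcal P$ has dimension at most $k$. It is invariant under the left shift of sequences, since a shifted solution with $u=0$ is again such a solution.

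Let $\mathcal Ox=(L_0Z^tx)_{t\ge0}$, so that $\|\mathcal Ox\|^2=x^*X_0x$. Define $X'$ by

$$
x^*X'x=\operatorname{dist}(\mathcal Ox,\mathcal M)^2.
$$

Then $0\le X'\le X_0$ and $\operatorname{rank}(X_0-X')\le k$. The left shift is a contraction, preserves $\mathcal M$, and maps $\mathcal Ox$ to $\mathcal OZx$. Thus $Z^*X'Z\le X'$, that is, $X'\in\mathcal K$.

The sequences $p_t=UZ^tx$, $q_t=VZ^tx$, $u_t=L_1Z^tx$ and $v=\mathcal Ox$ solve (12). Therefore

$$
x^*X'x\le\|\mathcal Gu\|^2\le\|u\|^2=x^*(X_1+\tfrac\delta2X_0)x.
$$

The matrix $X_2=(1-\frac\delta2)X'+\frac\delta2X_0$ has all the required properties. ∎

The construction is finite-dimensional. The space $\mathcal M$ is read off the stable deflating subspace of the matrix pencil of (12) with $u=0$. Then $X'$ is obtained from Lyapunov and Sylvester equations.

### B. A fictitious sensor

By Lemma 4.1, points of $\mathcal K$ give only the weakened inequality $Q\ge\alpha R(Q)$. We now show that the deficit can be paid for in relative entropy without adding states.

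**Lemma 5.2.** *Let $0<Q\le\Pi$, $\operatorname{rank}(\Pi-Q)\le k$, and $R(Q)<e^\gamma Q$ with $\gamma>0$. Then one can construct $\hat\Phi\in\mathcal S_k$ with*

$$
\mathbb D(\Psi\|\hat\Phi)\le\log\det(I+CQC^*)+k\gamma.
$$

*Proof.* We first extend $y$ by a hidden process $\xi$ of dimension $k$. Write $\Pi-Q=PP^*$ with $P$ of size $N\times k$. Let $(x_t,\xi_t)$ be Gaussian with

$$
\mathbb E\,x_tx_t^*=\Pi,\qquad \mathbb E\,x_t\xi_t^*=P,\qquad \mathbb E\,\xi_t\xi_t^*=I, \tag{13}
$$

so that $\operatorname{Cov}(x_t\mid\xi_t)=Q$. Generate $y_t$ and $x_{t+1}$ by (5), and add the measurement

$$
s_t=x_{t+1}+\zeta_t,
$$

where $\zeta_t$ is independent Gaussian noise of covariance $\Delta=Q/(1-e^{-\gamma})$. By (7) and Lemma 3.1,

$$
\operatorname{Cov}(x_{t+1}\mid\xi_t,y_t,s_t)=\Lambda_{\Delta^{-1}}(R(Q))<\Lambda_{\Delta^{-1}}(e^\gamma Q)=Q.
$$

Hence $\hat x_t=\mathbb E[x_{t+1}\mid\xi_t,y_t,s_t]$ has covariance $S>PP^*$. Define

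$$
\xi_{t+1}=P^*S^{-1}\hat x_t+\omega_t,
$$

where $\omega_t$ is independent Gaussian noise of covariance $\Xi=I-P^*S^{-1}P>0$. Then $(x_{t+1},\xi_{t+1})$ again satisfies (13).

We have obtained a linear recursion for $(x_t,\xi_t)$, driven by white noise, that preserves a covariance. It is reachable, because $(F,B)$ is reachable and $\Xi>0$. By Lyapunov's theorem it is stable. It thus defines a stationary process in which $y$ has spectrum $\Psi$. Let $\Psi_w$ be the spectrum of $w_t=(y_t,\xi_{t+1})$.

Next we define the model. Regress $w_t$ on $\xi_t$:

$$
y_t=\hat C\xi_t+r_t',\qquad \xi_{t+1}=\hat F\xi_t+r_t''. \tag{14}
$$

The residual $(r_t',r_t'')$ has covariance $\Sigma_w\ge\operatorname{Cov}(w_t\mid x_t,\xi_t)>0$. Since $I-\hat F\hat F^*=\operatorname{Cov}(r_t'')>0$, the matrix $\hat F$ is stable. Let $\Phi_w$ be the spectrum that (14) generates when the residual is replaced by *white* noise of covariance $\Sigma_w$. Let $\hat\Phi$ be its $y$-block. Then $\hat\Phi\in\mathcal S_k$.

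At each frequency, the integrand of (1) is the relative entropy of two circular Gaussian vectors. It can only decrease when we pass to a principal block. Therefore

$$
\mathbb D(\Psi\|\hat\Phi)\le\mathbb D(\Psi_w\|\Phi_w)=\log\det\Sigma_w-\int\log\det\Psi_w,
$$

where the equality is (3) with $\Omega=\Sigma=\Sigma_w$.

Given $(x_t,\xi_t)$, the vector $w_t$ is independent of its past. So the innovation covariance of $w$ is at least $\operatorname{Cov}(w_t\mid x_t,\xi_t)$. Apply the Szegő–Kolmogorov formula and split both determinants by conditioning on $y_t$. Since $\operatorname{Cov}(y_t\mid x_t,\xi_t)=I$, we get

$$
\mathbb D(\Psi\|\hat\Phi)\le\log\det(I+CQC^*)+\log\frac{\det\operatorname{Cov}(\xi_{t+1}\mid\xi_t,y_t)}{\det\operatorname{Cov}(\xi_{t+1}\mid x_t,\xi_t,y_t)}.
$$

Up to a linear function of $(\xi_t,y_t)$, we have $\xi_{t+1}=Ks_t+\omega_t$ for some matrix $K$. Also, $x_{t+1}$ is determined by $(x_t,y_t)$. The two $k\times k$ covariances in the ratio are therefore

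$$
K(R(Q)+\Delta)K^*+\Xi\qquad\text{and}\qquad K\Delta K^*+\Xi.
$$

Since $R(Q)\le e^\gamma Q=(e^\gamma-1)\Delta$, the first is at most $e^\gamma$ times the second. The logarithm of the ratio is thus at most $k\gamma$. ∎

### C. Construction of the model

**Proposition 5.3.** *Let $k\ge1$, and let $X$ be feasible for (11) with $J_\beta(X)<(k+1)\beta$. From $X$ one can construct $\hat\Phi\in\mathcal S_k$ such that, for every $n\ge0$,*

$$
\mathbb D(\Psi\|\hat\Phi)\le d_n+(n+2k+2)\beta.
$$

*Proof.* Put $\nu=\operatorname{tr}(I-\Pi^{-1}X)\in[0,k+1)$ and $c=(k+1)/(k+1-\nu)$. The hypothesis says that

$$
\sigma:=(k+1)\beta-\alpha\operatorname{tr}\big(C(cX)C^*\big)>0.
$$

The eigenvalues of $\Pi^{-1}X$ lie in $[0,1]$. If $k+1$ of them were below $1/c$, we would have $\nu>(k+1)(1-1/c)=\nu$. Hence $\Pi-cX$ has at most $k$ positive eigenvalues.

Set $X_1=\Lambda_Y(cX)$. By Lemma 4.1, $X_1\in\mathcal K$. By Lemma 3.1, $X_0-X_1$ has at most $k$ positive eigenvalues. Let $X_2$ be given by Lemma 5.1 with

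$$
\delta=\frac{\min\{1,\sigma\}}{2N(1+c)^2},
$$

and put $Q=\Lambda_Y^{-1}(X_2)$. Lemmas 3.1 and 4.1 give

$$
0<Q\le\Pi,\qquad \operatorname{rank}(\Pi-Q)\le k,\qquad R(Q)\le e^\beta Q. \tag{15}
$$

We claim that

$$
\alpha\operatorname{tr}(CQC^*)\le(k+1)\beta. \tag{16}
$$

Write $\bar W=Y^{1/2}WY^{1/2}$ for any matrix $W$. By (6), $\bar X\le\bar X_0\le I$ and $\bar X_1\le\frac c{1+c}I$. So $Q_\delta=\Lambda_Y^{-1}(X_1+\delta X_0)$ is well defined, and it dominates both $Q$ and $cX$. Using $\alpha C^*C\le Y$, (6) and the resolvent identity,

$$
\alpha\operatorname{tr}\big(C(Q_\delta-cX)C^*\big)\le\operatorname{tr}\big[(I-\bar X_1-\delta\bar X_0)^{-1}-(I-\bar X_1)^{-1}\big]\le2N(1+c)^2\delta\le\sigma.
$$

This proves (16).

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $CQC^*$. Since $\log(1+\mu)\le\beta+\alpha\mu$, (16) gives

$$
\sum_{i\le n}\log(1+\mu_i)\le n\beta+(k+1)\beta.
$$

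For the remaining eigenvalues, take any $\Phi\in\mathcal S_n$ and let $Q_\Phi$ satisfy (8). We have $CQC^*\le C\Pi C^*$, and $C\Pi C^*$ differs from $CQ_\Phi C^*$ by a matrix of rank at most $n$. By Weyl's inequalities, $\mu_{n+i}$ is at most the $i$-th largest eigenvalue of $CQ_\Phi C^*$. Taking the infimum over $\Phi$,

$$
\sum_{i>n}\log(1+\mu_i)\le d_n.
$$

In view of (15), Lemma 5.2 applies with $\gamma=(1+1/k)\beta$. It adds $(k+1)\beta$ to these two bounds. ∎

## VI. The algorithm and its global guarantee

### A. Description of the method

The input consists of the realization (5), an order $k\ge1$ and a tolerance $\varepsilon>0$.

1. Set $\beta=\varepsilon/(3k+2)$.
2. Solve (9), and compute a feasible point $X$ of (11) with $J_\beta(X)\le J_\beta^\circ+\beta/20$.
3. If $J_\beta(X)\ge(k+1)\beta$, replace $\beta$ by $1.1\,\beta$ and return to step 2.
4. Output the spectrum $\hat\Phi$ of Proposition 5.3.

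We count operations in real arithmetic, with matrix eigenvalue problems as primitives.

### B. Proof of global near-optimality

**Theorem 6.1.** *Let $\Psi\in\mathcal S_N$. The algorithm returns $\hat\Phi\in\mathcal S_k$ such that, simultaneously for all $0\le n\le k$,*

$$
\mathbb D(\Psi\|\hat\Phi)\le7\,\frac{k+1}{k+1-n}\,\inf_{\Phi\in\mathcal S_n}\mathbb D(\Psi\|\Phi)+\varepsilon. \tag{17}
$$

*It solves $O(\log(2+d_0/\varepsilon))$ semidefinite programs. Its cost is polynomial in $N$, $m$, $k$, $\log(2+1/\varepsilon)$ and $\log\varrho$.*

*Proof.* Suppose that a value $\beta'$ is rejected in step 3. By Theorem 4.2,

$$
(k+1)\beta'\le n\beta'+2d_n+\beta'/20,\qquad\text{so that}\qquad\beta'\le\frac{40}{19}\,\frac{d_n}{k+1-n}. \tag{18}
$$

With $n=0$, this shows that the algorithm stops after the stated number of rounds.

If the first value of $\beta$ is accepted, Proposition 5.3 gives $\mathbb D(\Psi\|\hat\Phi)\le d_n+\varepsilon$. Otherwise the accepted value is $\beta=1.1\,\beta'$ for a rejected $\beta'$. Then $\beta\le\frac73d_n/(k+1-n)$ by (18), and Proposition 5.3 gives

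$$
\mathbb D(\Psi\|\hat\Phi)\le\frac{(k+1-n)+\frac73(n+2k+2)}{k+1-n}\,d_n=\frac{17(k+1)+4n}{3(k+1-n)}\,d_n\le7\,\frac{k+1}{k+1-n}\,d_n.
$$

As for the cost, note that $d_0\le m\log\varrho$. Choose state coordinates in which $X_0=I$. The feasible set of (11) then lies in $\{0\le X\le I\}$, and the objective is at most $N(1+\beta)$ there. By Lemma 4.1, the feasible set contains the operator-norm ball of radius $(1-\alpha)/(4\varrho)$ about $I/2$. Interior-point methods [23] therefore perform step 2 at polynomial cost. Step 4 uses a fixed number of factorizations, eigenvalue problems and linear matrix equations. ∎

The same algorithm handles the opposite orientation of the divergence, which is the one used in [5]. This also controls the Hellinger distance $d_H$ of [1], that is, the least $L^2$ distance between square spectral factors.

**Corollary 6.2.** *Apply the algorithm to $\Psi^{-1}$, and let $\check\Phi$ be the inverse of its output. Then $\check\Phi\in\mathcal S_k$ and, for all $n\le k$,*

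$$
\frac{d_H(\Psi,\check\Phi)^2}{\|\Psi\|_\infty}\le\mathbb D(\check\Phi\|\Psi)\le7\,\frac{k+1}{k+1-n}\,\inf_{\Phi\in\mathcal S_n}\mathbb D(\Phi\|\Psi)+\varepsilon.
$$

*Proof.* Inversion preserves $\mathcal S_n$, and $\mathbb D(\Phi\|\Psi)=\mathbb D(\Psi^{-1}\|\Phi^{-1})$. This gives the second inequality. For the first, use the factors $\Psi^{1/2}$ and $\Psi^{1/2}S$ with $S=(\Psi^{-1/2}\check\Phi\Psi^{-1/2})^{1/2}$. Then apply $(s-1)^2\le s^2-1-2\log s$ to the eigenvalues of $S$. ∎

**Remark 6.3.** The algorithm also tunes a bank of filters. Measure the quality of a stable bank with state $\xi_t$ by $\log\det\operatorname{Cov}(y_t\mid\xi_t)$. The proof of Proposition 3.2 applies to any such bank. Hence (17) holds with the infimum of this quantity over all banks of dimension $n$ in place of $d_n$. By (3), the Kalman predictor of $\hat\Phi$ is a bank of dimension at most $k$ that meets this bound.

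## VII. Application to spectrum estimation

### A. An estimation procedure

Paper [1] leaves the statistical precision of its estimates as an open question. Theorem 6.1 reduces the corresponding question for estimates of prescribed order to one about unconstrained estimates. Indeed, if the true spectrum $\Phi$ has order $n$ and $\Psi$ is any rational preliminary estimate, then $d_n\le\mathbb D(\Psi\|\Phi)$. Reducing a high-order estimate is a classical strategy [24], and Theorem 6.1 gives a global guarantee for the reduction step.

We work out one instance, adapting the multiscale Hankel estimate of Lee [14]. Let $y_1,\dots,y_T$ be a record of a zero-mean stationary Gaussian process with spectrum $\Phi\in\mathcal S_n$. Assume that $\varrho^{-1}I\le\Phi\le I$, where $n$ and the bound $\varrho$ are known. Fix $\eta\in(0,1)$, put $\ell=m+\log(T/\eta)$, and assume $T\ge8\ell$. Let $L$ be the largest power of two not exceeding $T/(8\ell)$.

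1. Estimate the covariances $c_t$ by $\hat c_t=(T-t)^{-1}\sum_{s=1}^{T-t}y_{s+t}y_s^*$. Put $\tilde c_0=\hat c_0$.
2. For $l=1,2,4,\dots,L$, truncate the singular value decomposition of $\hat H_l=[\hat c_{i+j-1}]_{i,j=1}^{2l}$ to rank $n$. For $l\le t<2l$, let $\tilde c_t$ be the average of the $t$ blocks with $i+j-1=t$.
3. Let $\tilde\Phi$ be the Hermitian trigonometric polynomial with coefficients $\tilde c_t$, $0\le t<2L$. Let $\Psi$ be its $L^2$ projection onto the trigonometric polynomials of degree less than $2L$ satisfying $\varrho^{-1}I\le\Psi\le I$. This is a semidefinite program.
4. Apply the algorithm of Section VI to $\Psi$, with an order $k\ge\max\{n,1\}$ and $\varepsilon=1/T$.

### B. A finite-sample bound

**Theorem 7.1.** *There is an absolute constant $K$ such that, with probability at least $1-\eta$, the resulting $\hat\Phi\in\mathcal S_k$ satisfies*

$$
\mathbb D(\Phi\|\hat\Phi)\le K\varrho^3\,\frac{k+1}{k+1-n}\,\frac{(m+n\log T)\,\ell}{T}.
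$$

*Proof.* Below, $K$ denotes varying absolute constants, and $\epsilon=(m+n\log T)\ell/T$.

Let $E_l(\vartheta)=\sum_{t=0}^{4l-1}(\hat c_t-c_t)e^{\mathrm jt\vartheta}$. For fixed $\vartheta$ and unit vectors $u,v$, the scalar $u^*E_l(\vartheta)v$ is a centered quadratic form in the data. Its matrix has operator norm at most $8l/T$ and squared Frobenius norm at most $16l/T$. The data have covariance at most $I$. By the Hanson–Wright inequality [25],

$$
|u^*E_l(\vartheta)v|\le K\big(\sqrt{lx/T}+lx/T\big)
$$

except with probability $4e^{-x}$. Take a union bound over $1/4$-nets of the two unit spheres, over all $l$, and over $O(l)$ equispaced frequencies. This many frequencies suffice by Bernstein's inequality for polynomials. With probability at least $1-\eta$, we obtain $\|E_l\|_\infty^2\le Kl\ell/T$ for all $l$.

Let $H_l$ be the true Hankel matrix, which has rank at most $n$. We have $\|\hat H_l-H_l\|\le\|E_l\|_\infty$. The truncation of $\hat H_l$ thus differs from $H_l$ by a matrix of rank at most $2n$ and norm at most $2\|E_l\|_\infty$. Averaging along antidiagonals gives

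$$
\sum_{l\le t<2l}\|\tilde c_t-c_t\|_F^2\le 8n\|E_l\|_\infty^2/l\le Kn\ell/T.
$$

Also, $\|\tilde c_0-c_0\|_F^2\le m\|E_1\|_\infty^2\le Km\ell/T$.

The infinite Hankel matrix of $\Phi$ has rank at most $n$ and norm at most $1$, so $\sum_{t\ge1}t\|c_t\|_F^2\le n$. The lags $t\ge2L$ therefore contribute at most $n/L$, and $\|\tilde\Phi-\Phi\|_2^2\le K\epsilon$.

By the same bound, the Fejér mean of $\Phi$ of degree $2L-1$ is within $\sqrt{n/L}$ of $\Phi$ in $L^2$. It belongs to the set onto which we project in step 3. Hence $\|\Psi-\Phi\|_2^2\le K\epsilon$, and

$$
\mathbb D(\Psi\|\Phi)+\mathbb D(\Phi\|\Psi)=\int\operatorname{tr}\,\Phi^{-1}(\Psi-\Phi)\Psi^{-1}(\Psi-\Phi)\le K\varrho^2\epsilon. \tag{19}
$$

Theorem 6.1 now gives

$$
\mathbb D(\Psi\|\hat\Phi)\le K\varrho^2\,\frac{k+1}{k+1-n}\,\epsilon. \tag{20}
$$

It remains to pass from $\Psi$ to $\Phi$. Put $E=\Psi^{-1/2}\Phi\Psi^{-1/2}-I$ and $G=\Psi^{1/2}\hat\Phi^{-1}\Psi^{1/2}-I$. Then

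$$
\mathbb D(\Phi\|\hat\Phi)=\mathbb D(\Phi\|\Psi)+\mathbb D(\Psi\|\hat\Phi)+\int\operatorname{tr}(EG).
$$

Let $s=1/(2\varrho)$, so that $\|sE\|_\infty\le1/2$. The matrix $W=(I-sE)(I+G)$ has positive eigenvalues, so $\operatorname{tr}(W-I)\ge\log\det W$. Since $-x-\log(1-x)\le x^2$ for $|x|\le1/2$, this gives

$$
s\int\operatorname{tr}(EG)\le\mathbb D(\Psi\|\hat\Phi)+s^2\|E\|_2^2.
$$

Finally, $\|E\|_2^2\le K\varrho^2\epsilon$. Combining this with (19) and (20) completes the proof. ∎

For $k=2n$, the bound is the parameter count $O(nm+m^2)$ divided by $T$, up to logarithms and the factor $\varrho^3$. It requires no stability margin and no lower bound on Hankel singular values, so near-cancellations of poles and zeros are allowed.

## VIII. Conclusion

We have shown that the prediction error criterion for multivariate ARMA models can be minimized globally in polynomial time. The loss is a factor $O(n)$ at the prescribed order $n$, and an absolute constant at order $2n$. The guarantee is uniform over all coercive rational spectra, and the relaxation also gives a computable lower bound on the optimum.

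We do not know whether the factor at equal orders can be made independent of $n$. The dependence on the dynamic range in Theorem 7.1 comes from the preliminary estimate and from the final comparison, and we have not removed it. The numerical behavior of the method remains to be studied.
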